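\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\boldsymbol{p}}
\newcommand{\qq}{\boldsymbol{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{The Folklore set and exact orders of approximation for matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the real $m\times n$ matrices, $m+n\ge3$, whose Dirichlet constant $c$ and order of ordinary approximation $\phi$ are both prescribed exactly. For arbitrary norms, every $c$ in the Dirichlet spectrum and every non-increasing $\phi(t)=o(t^{-n/m})$ of lower order $\lambda$, they form a set of Hausdorff dimension
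\[
m(n-1)+\frac{m+n}{m(1+\lambda)}\bigl(\delta(c)-m(n-1)\bigr)
\]
and packing dimension $\delta(c)$. Here $\delta(c)$ is the Hausdorff dimension of the set of $c$-Dirichlet improvable matrices that are not badly approximable. It increases strictly from $mn-\frac{mn}{m+n}$ and tends to $mn$. Hence the Folklore set has full dimension not only in $\R^{m\times n}$, as conjectured by Beresnevich et al., but inside each of these sets of exact order. This sharpens results of Hussain, Schleischitz and Ward.
\end{abstract}

\maketitle

{\footnotesize Mathematics Subject Classification 2020: 11J13, 11J83, 11K60, 37A17}

\section{Uniform and ordinary approximation for systems of linear forms}

Fix positive integers $m,n$, a norm $\|\cdot\|_1$ on $\R^n$ and a norm $\|\cdot\|_2$ on $\R^m$. The norms are arbitrary and will not be shown in the notation. To $\Omega\in\R^{m\times n}$ attach the function
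\[
\psi_\Omega(t)=\min\{\|\Omega\qq+\pp\|_2:\ \pp\in\Z^m,\ \qq\in\Z^n,\ 0<\|\qq\|_1\le t\}
\]
and the \emph{Dirichlet constant} $\Theta(\Omega)=\limsup_{t\to\infty}t^{n/m}\psi_\Omega(t)$. Dirichlet's theorem shows that $D=\sup_\Omega\Theta(\Omega)$ is finite. The range of $\Theta$ is the \emph{Dirichlet spectrum}. For $c\in[0,D]$ we write, as in \cite{HSW},
\[
Di_{m,n}(c)=\{\Omega:\Theta(\Omega)\le c\},\qquad DI_{m,n}(c)=\{\Omega:\Theta(\Omega)=c\}.
\]
The \emph{singular} matrices form the set $Sing_{m,n}=Di_{m,n}(0)$. The set $Bad_{m,n}$ of \emph{badly approximable} matrices is defined by $\liminf_{t\to\infty} t^{n/m}\psi_\Omega(t)>0$. Put
\[
FS_{m,n}(c)=DI_{m,n}(c)\setminus Bad_{m,n}\quad(0\le c\le D),\qquad FS_{m,n}=\bigcup_{0<c<D}FS_{m,n}(c).
\]
The last set is the \emph{Folklore set}.

By Davenport and Schmidt \cite{DS}, $FS_{1,1}$ is empty. Beresnevich, Guan, Marnat, Ram\'irez and Velani \cite{BGMRV} found a continuum of points in the Folklore set for vectors of length at least two. They also raised the problem of showing that $\dim_H FS_{m,n}=mn$ \cite[Problems 3.1 and 4.1]{BGMRV}. Schleischitz \cite{S1,S2} prescribed the Dirichlet constant of such vectors exactly. For matrices, Hussain, Schleischitz and Ward \cite{HSW} obtained lower bounds for the level sets. In their strongest form, given in the appendix of \cite{HSW}, these say that for sufficiently small $c$
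\begin{equation}\label{eq:HSW}
\dim_H FS_{m,n}(c)\ge
\begin{cases}
m(n-2)&\text{if } m<n,\ (m,n)\ne(1,3),\\
m(n-1)&\text{if } m>n.
\end{cases}
\end{equation}
They expect this dimension to grow with $c$ and to approach $mn$ as $c\to D$.

Not being badly approximable is the weakest of a scale of conditions on ordinary approximation. Call $\phi:(0,\infty)\to(0,\infty)$ \emph{admissible} if it is non-increasing and $\phi(t)=o(t^{-n/m})$. Its \emph{lower order} is
\[
\lambda=\liminf_{t\to\infty}\frac{-\log\phi(t)}{\log t}\in[n/m,\infty].
\]
Let $W_{m,n}(\phi)$ consist of the $\Omega$ for which $\|\Omega\qq+\pp\|_2<\phi(\|\qq\|_1)$ has infinitely many integer solutions, and let
\[
Exact_{m,n}(\phi)=W_{m,n}(\phi)\setminus\bigcup_{0<\kappa<1}W_{m,n}(\kappa\phi).
\]
Dodson's form \cite{Dodson} of the Jarn\'ik--Besicovitch theorem reads
\begin{equation}\label{eq:JB}
\dim_H W_{m,n}(\phi)=m(n-1)+\frac{m+n}{1+\lambda}.
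\end{equation}
That the sets of exact order are equally large is due to Bugeaud \cite{Bugeaud} for numbers and to Bandi and de Saxc\'e \cite{BdS} for vectors.

The two kinds of condition were combined in the main theorem of \cite{BGMRV}. It gives a continuum of vectors with prescribed ordinary exponents whose Dirichlet constant is known up to a bounded factor. We strengthen \eqref{eq:HSW} in this direction.
\begin{itemize}
\item In Section~\ref{s:formula} we prescribe $c$ and $\phi$ exactly and simultaneously, with no restriction on $c$, on the norms or on $(m,n)\neq(1,1)$. We express the Hausdorff and packing dimensions of the resulting set through a single function of $c$.
\item In Section~\ref{s:delta} we describe this function. It follows that \eqref{eq:JB} remains true inside the Folklore set, even for exact orders.
\end{itemize}

\subsection{Related recent work}
Let $m+n\ge 3$.
\begin{itemize}
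\item The variational principle of Das, Fishman, Simmons and Urba\'nski \cite{DFSU} gives
\[
\dim_H Sing_{m,n}=mn-\frac{mn}{m+n},
\]
completing \cite{CC,KKLM}. It gives the same number as a lower bound for $\dim_H FS_{m,n}$. The principle controls successive minima up to bounded factors, so it fixes neither $c$ nor an exact order.
\item Agin and Weiss \cite{AW} proved that the Dirichlet spectrum is $[0,D]$, and that each value is taken on an uncountable dense set.
\item For vectors, Cheung and Chevallier \cite{CC} and Yang and Zhu \cite{YZ} found the rate at which $\dim_H Di_{m,1}(c)$ converges as $c\to0$.
\item He, Li and Wang \cite{HLW} study the Hausdorff dimension of exactly approximable matrices, with no condition on the Dirichlet constant.
\end{itemize}

\section{The Folklore set with a prescribed order of approximation}

\subsection{The dimension formula}\label{s:formula}
For $c\in[0,D]$ define
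\[
\delta(c)=\dim_H\bigl(Di_{m,n}(c)\setminus Bad_{m,n}\bigr).
\]

\begin{theorem}\label{thm:main}
Let $m+n\ge3$ and $c\in[0,D]$, and let $\phi$ be admissible of lower order $\lambda$. Then each of the sets
\[
FS_{m,n}(c)\cap Exact_{m,n}(\phi)\ \subseteq\ Di_{m,n}(c)\cap W_{m,n}(\phi)
\]
has packing dimension $\delta(c)$ and Hausdorff dimension
\begin{equation}\label{eq:main}
m(n-1)+\frac{m+n}{m(1+\lambda)}\bigl(\delta(c)-m(n-1)\bigr).
\end{equation}
If $c<D$, their Hausdorff measure in dimension \eqref{eq:main} is infinite. All of this remains true if we keep only the matrices that lie in a given non-empty open set and whose entries are algebraically independent over $\Q$.
\end{theorem}

\begin{remark}
Algebraic independence implies full rank, and also linear independence of the entries together with $1$ over $\Q$. These are the two side conditions considered in \cite{HSW}.
\end{remark}

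\subsection{Dependence on the Dirichlet constant}\label{s:delta}

\begin{theorem}\label{thm:delta}
Let $m+n\ge3$. Then $\dim_H FS_{m,n}(c)=\dim_P FS_{m,n}(c)=\delta(c)$ for all $c\in[0,D]$. The function $\delta$ is strictly increasing and right-continuous, and
\[
\delta(0)=mn-\frac{mn}{m+n},\qquad \lim_{c\to D^-}\delta(c)=\delta(D)=mn.
\]
\end{theorem}

\begin{remark}
Since $\delta(0)>m(n-1)$, this improves \eqref{eq:HSW} in every case. Moreover each level set with $c>0$ exceeds the lower bound of \cite{DFSU} for the whole Folklore set.
\end{remark}

At the two ends of the spectrum the formula \eqref{eq:main} becomes explicit.

\begin{corollary}\label{cor:ends}
Let $m+n\ge3$ and let $\phi$ be admissible of lower order $\lambda$. Then
\begin{align*}
\dim_H\bigl(FS_{m,n}\cap Exact_{m,n}(\phi)\bigr)&=m(n-1)+\frac{m+n}{1+\lambda},\\
\dim_H\bigl(Sing_{m,n}\cap Exact_{m,n}(\phi)\bigr)&=m(n-1)+\frac{m}{1+\lambda}.
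\end{align*}
In particular $\dim_H FS_{m,n}=mn$.
\end{corollary}

\begin{remark}
For $0<c<D$ we identify $\delta(c)$ with a growth rate, see \eqref{eq:h}, but we have no closed formula for it. We do not decide whether $\delta$ is left-continuous there, nor whether $\delta(c)=\dim_H Di_{m,n}(c)$.
\end{remark}

\section{Outline of the proofs}

Following Dani \cite{Dani}, we work with a diagonal flow on the space of lattices. The Dirichlet constant records how long the shortest vector becomes along an orbit, and the order of approximation records how short it becomes.

The key step is Proposition~\ref{prop:exc}. It says that an orbit entering the cusp along one short vector can be made to leave it near a prescribed outgoing orbit, after any prescribed large time. This lets us join orbit segments at almost no cost in the Dirichlet constant. Since the duration is a real parameter, it also lets us tune the quality of one approximation exactly. The proof uses mixing on the space of lattices containing a given vector, which requires $m+n\ge3$. It is postponed to Section~\ref{s:exc}. Theorem~\ref{thm:main} is proved in Section~\ref{s:main}, except for the claim on Hausdorff measure. That claim and the remaining results are proved in Section~\ref{s:second}.

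Several ideas are borrowed. Building Cantor sets from mixing goes back to Kleinbock and Margulis \cite{KM}. Long bounded stretches interrupted by isolated good approximations are used in \cite{Bugeaud,BdS}. Exact Dirichlet constants are obtained from a connectedness argument in \cite{AW}. The upper bound rests on the height function of Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM}. The proof of strict monotonicity is in the spirit of the critical gap argument of \cite{DOP}, and a gain from varying the lengths of the steps also appears in \cite{CC,YZ}.

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

\subsection{Passing to lattices}
From now on $d=m+n\ge3$, both norms are written $|\cdot|$, and the subscripts $m,n$ are dropped. Put
\[
a=\frac nd,\quad b=\frac md,\quad \delta_1=m(n-1),\quad \delta_0=mn-am=\delta_1+bm,\quad \zeta=\frac1{b(1+\lambda)}\in[0,1],
\]
and $\Delta(s)=\delta_1+\zeta(s-\delta_1)$. Thus \eqref{eq:main} equals $\Delta(\delta(c))$.

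On $\R^d=\R^m\times\R^n$ use the norm $\|(x,y)\|=\max\{|x|,|y|\}$. Matrices carry the operator norm. A non-zero vector $(x,y)$ is \emph{horizontal} if $y=0$ and \emph{vertical} if $x=0$. Let $G=\SL_d(\R)$, and let $X$ be the space of unimodular lattices, with invariant probability measure $\mu$. Let $\ell(\La)$ be the norm of a shortest non-zero vector of $\La$, and let $\bar r=\max_X\ell$. Set
\[
g_t=\begin{pmatrix}e^{at}I_m&0\\0&e^{-bt}I_n\end{pmatrix},\qquad
u_B=\begin{pmatrix}I_m&B\\0&I_n\end{pmatrix},\qquad \La_\Omega(t)=g_tu_\Omega\Z^d ,
\]
so that $g_tu_Bg_{-t}=u_{e^tB}$. For $r>0$ and large $t$, the inequality $\ell(\La_\Omega(t))\le r$ is equivalent to $Q^{n/m}\psi_\Omega(Q)\le r^{1/b}$ with $Q=re^{bt}$. Hence
\begin{equation}\label{eq:dani}
\Theta(\Omega)^b=\limsup_{t\to\infty}\ell(\La_\Omega(t)).
\end{equation}
For almost every $\Omega$ the orbit is dense, so $D^b=\bar r$.

For $\eps>0$ let $G_\eps=\{g\in G:\|g^{\pm1}-I\|<e^\eps-1\}$. These sets are open and symmetric, and $G_\eps G_{\eps'}\subseteq G_{\eps+\eps'}$. An element of $G_\eps$ changes norms of vectors, and hence $\ell$, by a factor between $e^{-\eps}$ and $e^\eps$. Also $u_B\in G_\eps$ if $\|B\|\le\eps$. Let $P_\eps$ be the set of block lower triangular elements of $G_\eps$. They keep vertical vectors vertical, and
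\[
g_tP_\eps g_{-t}\subseteq P_\eps\qquad(t\ge0).
\]
We use these facts without further comment.

\begin{lemma}\label{lem:slice}
Let $\eps\le1/10$. Each $g\in G_\eps$ can be written as $pu_B$ and as $u_{B'}p'$, with $p,p'\in P_{3\eps}$ and $\|B\|,\|B'\|\le2\eps$. If a Borel set $E\subseteq G_\eps$ has Haar measure $w$, then $\{B:\|B\|\le2\eps,\ u_B\in P_{3\eps}E\}$ has Lebesgue measure $\gg w$.
\end{lemma}

\begin{proof}
If $(\alpha\ \beta)$ is the upper block row of $g$, take $B=\alpha^{-1}\beta$ and $p=gu_{-B}$. Then $\|B\|\le(e^\eps-1)/(2-e^\eps)\le2\eps$. For the other order apply this to $g^{-1}$. The last claim follows from Fubini's theorem, because on bounded sets Haar measure is comparable to the product measure in the coordinates $(p,B)$.
\end{proof}

Let $Y$ be the set of lattices that contain both a horizontal and a vertical vector. It contains all rational lattices, so it is dense in $X$. For $\La\in Y$ we have $\ell(g_t\La)\to0$ as $t\to\pm\infty$. Put
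\[
\hat\ell(\La)=\max_{t\in\R}\ell(g_t\La),\qquad Y_r=\{\La\in Y:\hat\ell(\La)<r\}.
\]

\begin{lemma}\label{lem:levels}
For every $r\in(0,\bar r)$ there is $\La\in Y$ with $\ell(\La)=\hat\ell(\La)=r$.
\end{lemma}

\begin{proof}
By density some $\La\in Y$ has $\ell(\La)>r$. Let $v,w\in\La$ be vertical and horizontal respectively. For $0<\sigma\le1$ let $k_\sigma\in G$ act as $\sigma$ on the plane they span and as $\sigma^{-2/(d-2)}$ on a fixed complement. Then $k_\sigma\La\in Y$ and
\[
\ell(g_tk_\sigma\La)\le\sigma\min\{e^{-bt}\|v\|,e^{at}\|w\|\}.
\]
So $\hat\ell(k_\sigma\La)$ is continuous in $\sigma$ and tends to $0$ with $\sigma$. It therefore takes the value $r$. Now flow to a time at which the maximum is attained.
\end{proof}

\begin{lemma}\label{lem:shadow}
Let $\Omega\notin Bad\cup Sing$, $\Theta(\Omega)^b<r$ and $\eps>0$. Then $\La_\Omega(t)\in G_\eps Y_r$ for all large $t$.
\end{lemma}

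\begin{proof}
Choose $r_0<r$ and $t_0$ with $\ell(\La_\Omega(t))\le r_0$ for $t\ge t_0$. Choose $L$ with $3e^{-L}<\min\{1,\eps,\log(r/r_0)\}$. Let $z=(\pp,\qq)\in\Z^d$ with $\qq\ne0$. As $\Omega$ is not singular, $\Omega\qq+\pp\ne0$. So the two components of $g_tu_\Omega z$ have norms
\[
\eta_ze^{a(t-t_z)}\ \text{ and }\ \eta_ze^{-b(t-t_z)},\qquad\text{where}\quad \eta_z=|\Omega\qq+\pp|^b|\qq|^a,\quad e^{t_z}=\frac{|\qq|}{|\Omega\qq+\pp|}.
\]
As $\Omega\notin Bad$, there are $z$ with $2e^L\eta_z<r_0$ and $t_z$ arbitrarily large. Fix one with $t_z\ge t_0$. Given $t\ge t_z+L$, take another one, $z'$, with $t_{z'}\ge t+L$.

By the Hahn--Banach theorem there is $B$ with $\|B\|=e^{t-t_{z'}}$ such that $u_Bg_tu_\Omega z'$ is vertical. The map $u_B$ changes the first component of $g_tu_\Omega z$ by a relative amount at most $e^{-2L}$. Hence some block lower unipotent $k$, with off-diagonal block of norm at most $2e^{t_z-t}$, makes $ku_Bg_tu_\Omega z$ horizontal. It fixes vertical vectors, so $\La=ku_B\La_\Omega(t)$ lies in $Y$.

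Consider $g_{\tau-t}\La$. For $\tau\le t_z+L$ its horizontal vector is shorter than $r_0$, and for $\tau\ge t_{z'}-L$ its vertical vector is. For $t_z+L\le\tau\le t_{z'}-L$ it lies in $G_{3e^{-L}}\La_\Omega(\tau)$. Thus $\La\in Y_r$, and $\tau=t$ gives $\La_\Omega(t)\in G_\eps\La$.
\end{proof}

For $r,\eps>0$, a compact $K\subseteq X$ and $T\ge0$, let
\[
E_T=\{\La:\ \La,\,g_T\La\in K\cap G_\eps Y_r,\ \ \ell(g_t\La)<r\text{ for }0\le t\le T\}
\]
and $N_T=N_T(r,\eps,K)=e^{mnT}\mu(E_T)$. Define
\begin{equation}\label{eq:h}
h(r,\eps)=\sup_K\limsup_{T\to\infty}\frac{\log N_T}{T},\qquad h(r)=\inf_{r'>r,\ \eps>0}h(r',\eps)\quad(r\ge0).
\end{equation}
The function $h(r,\eps)$ is non-decreasing in both variables. We shall prove that $\delta(c)=h(c^b)$.

\subsection{Joining orbit segments}
A \emph{move} from $\La\in X$ is a pair $(B,T)$ with $B\in\R^{m\times n}$ and $T\ge1$. Its orbit is $g_tu_B\La$, $0\le t\le T$, and it \emph{ends} at $g_Tu_B\La$. Its \emph{size} is $\|B\|$, its \emph{duration} is $T$, and its \emph{level} is the maximum of $\ell$ on its orbit. A family of moves from one lattice is \emph{separated} if the moves have a common duration $T$ and their matrices are at least $4e^{-T}$ apart. A bounded set of matrices of measure $w$ yields a separated family with $\gg we^{mnT}$ members, by taking a maximal one.

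A \emph{chain} is a finite or infinite sequence of moves $(B_i,T_i)$, each starting where the previous one ends. Its \emph{composite} has matrix $B_1+e^{-T_1}B_2+e^{-T_1-T_2}B_3+\cdots$ and duration $\sum T_i$. Summing a geometric series gives two rules.
\begin{itemize}
\item[(C1)] A composite of moves of size at most $\eps$ has size at most $2\eps$. If the moves after the $i$th have size at most $\eps$, then during the $i$th step the composite follows the orbit of $(B_i+e^{-T_i}B^+,T_i)$ for some $\|B^+\|\le2\eps$. This orbit differs from that of $(B_i,T_i)$ by elements of $G_{2\eps}$.
\item[(C2)] Let two chains of moves of size at most $1/2$ first differ by using two members of a separated family, in a step that ends at time $t$. Then their composite matrices are at least $2e^{-t}$ apart. Since $2e>4$, composing separated families with fixed durations gives a separated family.
\end{itemize}

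Call $Z\subseteq\R^{m\times n}$ \emph{$N$-thin} if, for all $0<\sigma\le\rho$, its $\sigma$-neighbourhood meets every ball of radius $\rho$ in measure at most $N\sigma\rho^{mn-1}$. This property is invariant under translation and scaling, and the constants add under unions. The boundary of a convex set is $O(1)$-thin. By Wongkew's theorem \cite{Wongkew}, the zero set of a non-zero polynomial is $N$-thin with $N$ depending only on its degree.

\begin{proposition}\label{prop:exc}
Let $r>0$ and $0<\eps\le\theta\le1/10$. Let $K\subseteq X$ be compact, and let $v'$ be a primitive horizontal vector of some $\La'\in Y_r$. There is $C\ge1$ such that every $\La\in K\cap G_\theta Y_r$ has a primitive vector $v=(x,y)$, with $C^{-1}\le|y|\le C$, for which the following holds. For every real $T\ge C$ and every $C^{-1}e^{bT}$-thin set $Z$ there is a separated family of at least $C^{-1}e^{\delta_0T}$ moves $(B,T)$ from $\La$ such that
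\begin{itemize}
\item[(i)] each move has size at most $3\theta$ and level at most $re^{4\theta}$, and ends in $G_\eps\La'$;
\item[(ii)] $e^{-\eps}\|v'\|\le e^{aT}|x+By|\le e^{\eps}\|v'\|$;
\item[(iii)] $\|g_tu_Bw\|\ge C^{-1}$ for all $w\in\La\setminus\Z v$ and $0\le t\le T$;
\item[(iv)] the distance from $B$ to $Z$ exceeds $e^{-T}$;
\item[(v)] for $0\le t\le T$, the proportion of the matrices $B$ that lie in any one ball of radius $2e^{-t}$ is at most $C\exp(-\delta_1t-m\max\{0,t-aT\})$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{lem:base}
For all $r,\eps>0$ there is $K$ with $N_T(r,\eps,K)\gg e^{\delta_0T}$ for large $T$. In particular $h\ge\delta_0$.
\end{lemma}

Both statements are proved in Section~\ref{s:exc}. We call the moves of Proposition~\ref{prop:exc} \emph{excursions}, and take $Z=\emptyset$ unless stated otherwise.

\begin{lemma}\label{lem:loop}
Let $\eps\le10^{-3}$, let $\La^*\in Y_r$ and let $K$ be compact. There are $L,\kappa>0$ with the following property. For every $T\ge1$ and $\La\in G_{2\eps}\La^*$ there is a separated family of at least $\kappa N_T(r,\eps,K)$ moves from $\La$, of duration $T+2L$, size at most $60\eps$ and level at most $re^{100\eps}$, all ending in $G_\eps\La^*$.
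\end{lemma}

\begin{proof}
Cover $K\cap G_\eps Y_r$ by finitely many sets $G_{2\eps}\La'$ with $\La'\in Y_r$. For each $T$, one of them contains a fixed proportion of the measure of $E_T$. We take three steps, with $L$ a large constant.

First, one excursion of duration $L$, with $\theta=2\eps$, leads from $\La$ to some $\La_1\in G_\eps\La'$. Second, the set $\{g\in G_{3\eps}:g\La_1\in E_T\}$ has Haar measure $\gg\mu(E_T)$. So Lemma~\ref{lem:slice} gives a separated family of $\gg N_T$ moves $(B,T)$ with $\|B\|\le6\eps$ and $u_B\La_1\in P_{9\eps}E_T$. They have level at most $re^{9\eps}$ and end in $G_{9\eps}K\cap G_{10\eps}Y_r$. Third, from each endpoint one excursion of duration $L$, with $\theta=10\eps$, leads to $G_\eps\La^*$.

All these moves have size at most $30\eps$ and level at most $re^{40\eps}$. Now apply (C1) and (C2).
\end{proof}

Let $0<\theta\le1/10$, and let $\La^*\in Y$ satisfy $e^{10\theta}\hat\ell(\La^*)<r$. An \emph{$(s,r,\theta)$-system based at $\La^*$} consists of a neighbourhood $V\subseteq G_\theta\La^*$ of $\La^*$, a duration $T$, and, for each $\La\in V$, a separated family of at least $e^{sT}$ moves $(B,T)$ from $\La$. We require that each move has size at most $3\theta$, ends in $V$, and satisfies
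\begin{equation}\label{eq:robust}
(B+e^{-T}B^+,T)\text{ has level at most }r\text{ whenever }\|B^+\|\le6\theta.
\end{equation}
By comparing volumes, such a family has at most $(1+0.15e^T)^{mn}\le e^{mnT}$ members, so $s\le mn$. Lemma~\ref{lem:loop} shows that for $\eps\le10^{-3}$,
\begin{equation}\label{eq:systems}
\text{if } s<h(r,\eps),\text{ there is an }(s,re^{220\eps},20\eps)\text{-system based at any }\La^*\in Y_r.
\end{equation}

\subsection{The lower bound}

\begin{proposition}\label{prop:cantor}
Let $\phi$ be admissible and $s\ge\delta_1$. For each $j\ge1$ let an $(s_j,r_j,\theta_j)$-system based at $\La_j$ be given, where $s_j>s$, $r_j\to r$, and $\theta_j$ is non-increasing with limit $\theta\ge0$. Then every non-empty open set contains a compact set $\mathcal C\subseteq Exact(\phi)$ with
\[
\mathcal H^{\Delta(s)}(\mathcal C)=\infty,\qquad \dim_P\mathcal C\ge s,
\]
such that every $\Omega\in\mathcal C$ has algebraically independent entries and
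\begin{equation}\label{eq:squeeze}
e^{-7\theta}\limsup_{j\to\infty}\ell(\La_j)\le\Theta(\Omega)^b\le r.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step I: the construction.}
Let $V_j$ and $T_j$ be the neighbourhood and the duration of the $j$th system. Choose $\eps_j\le\min\{\theta_j,1/j\}$ with $G_{\eps_j}\La_{j+1}\subseteq V_{j+1}$, and a primitive horizontal vector $v_j'\in\La_{j+1}$. Put
\[
\rho_j=\max\{r_je^{-10\theta_j},r_{j+1}e^{-10\theta_{j+1}}\},
\]
so that $\La_j,\La_{j+1}\in Y_{\rho_j}$. Let $C_j$ be the constant of Proposition~\ref{prop:exc} for the data $\rho_j$, $\eps_j$, $\theta_j$, $\overline{V_j}$, $\La_{j+1}$, $v_j'$.

A \emph{node} is a pair $(A,t)$. Its time is $t$ and its lattice is $\La_A(t)$. A move $(B,T)$ from this lattice leads to the node $(A+e^{-t}B,t+T)$. Take a rational $A_0$ and a time $t_0$ such that the ball of radius $e^{-t_0}$ about $A_0$ lies in the given open set. The lattice of $(A_0,t_0)$ lies in $Y=Y_{2\bar r}$, so one excursion leads to a node with lattice in $V_1$. This node is the root of a tree, which we build in stages.

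Stage $j$ starts from finitely many nodes with lattices in $V_j$. Let $\tau_j$ be the largest of their times, and pick $t_j>\tau_j$. We shall put finitely many conditions on $t_j$. One of them, \eqref{eq:order}, holds for an unbounded set of $t_j$, and the others hold for all large $t_j$. Constants in $O_j(\cdot)$ are independent of $t_j$ and of the branch.

Use all the moves of the $j$th system repeatedly, until each branch reaches a node $(A,t)$ with $t_j\le t<t_j+T_j$. Proposition~\ref{prop:exc} attaches to its lattice a vector $(x,y)=g_tu_Az_j$, where $z_j=(\pp_j,\qq_j)\in\Z^d$ and
\[
C_j^{-1}e^{bt}\le|\qq_j|\le Q_j:=C_je^{b(t_j+T_j)}.
\]
Define $T$, which depends on the branch, by
\begin{equation}\label{eq:T}
e^{a(t+T)}\phi(|\qq_j|)=e^{3\eps_j}\|v_j'\|.
\end{equation}
As $t_j\to\infty$ we have $|\qq_j|\to\infty$ and $e^{at}\phi(|\qq_j|)\le(C_j|\qq_j|)^{n/m}\phi(|\qq_j|)\to0$. So $T\to\infty$, uniformly over the branches. Enumerate the non-zero integer polynomials in $mn$ variables as $F_1,F_2,\dots$, and let $Z=\{B:F_j(A+e^{-t}B)=0\}$. For large $t_j$, Proposition~\ref{prop:exc} applies with this $T$ and $Z$. We end stage $j$ by using all the excursions it provides.

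Let $\mathcal C$ be the set of limits of the matrices $A$ along the branches. It is compact and lies in the open set. Fix $\Omega\in\mathcal C$ and its branch. In stage $j$, rule (C1) holds with $\|B^+\|\le6\theta_j<1$. So (iv) gives $F_j(\Omega)\ne0$ for all $j$.

\emph{Step II: the Dirichlet constant.}
By \eqref{eq:robust} and (i), during stage $j$ we have $\ell(\La_\Omega(\tau))\le\rho_je^{10\theta_j}$, and this bound tends to $r$. At the start of stage $j$ the lattice $\La_\Omega(\tau)$ lies in $G_{7\theta_j}\La_j$. With \eqref{eq:dani} this proves \eqref{eq:squeeze}.

\emph{Step III: the exact order.}
At the $j$th excursion, $\Omega=A+e^{-t}(B+e^{-T}B^+)$. Hence
\[
e^{a(t+T)}|\Omega\qq_j+\pp_j|=e^{aT}|x+By|+O_j(e^{-bT}).
\]
For large $t_j$, (ii) and \eqref{eq:T} therefore give $|\qq_j|\ge j$ and
\begin{equation}\label{eq:exact}
e^{-5\eps_j}\phi(|\qq_j|)\le|\Omega\qq_j+\pp_j|<\phi(|\qq_j|).
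\end{equation}

We show that there are essentially no other solutions. While the $j$th system is in use, $\ell(\La_\Omega(\tau))\ge e^{-T_j-2}\ell(\La_j)$. Together with (iii) this provides numbers $\eta_j\in(0,1)$, independent of all the $t_i$ and of the branch, with the following property. If $\tau_1\le\tau\le t_j$ and $\|g_\tau u_\Omega z\|\le\eta_j$ for some $z\in\Z^d$, then $z$ is a multiple of some $z_i$. Choose $R_j$ increasing to infinity with $Q^{n/m}\phi(Q)\le\eta_j^{1/b}$ for $Q\ge R_j$. We require that $\eta_je^{bt_j}\ge R_{j+1}$.

Let $z=(\pp,\qq)$ satisfy $|\Omega\qq+\pp|<\phi(|\qq|)$ with $|\qq|$ large, say $R_j\le|\qq|\le R_{j+1}$. Define $\tau$ by $e^{-b\tau}|\qq|=\eta_j$. Then $\tau_1\le\tau\le t_j$ and
\[
e^{a\tau}|\Omega\qq+\pp|\le(|\qq|/\eta_j)^{a/b}\phi(|\qq|)\le\eta_j .
\]
So $z=kz_i$ for some $i$ and some integer $k\neq 0$. By \eqref{eq:exact} and the monotonicity of $\phi$, we have $|\Omega\qq+\pp|\ge|k|e^{-1/2}\phi(|\qq|)$, which forces $k=\pm1$. Since $\eps_i\to0$, it follows from \eqref{eq:exact} that $\Omega\in Exact(\phi)$.

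\emph{Step IV: the size of $\mathcal C$.}
Let $\nu$ be the probability measure on $\mathcal C$ that divides the mass of each node equally among its children. Write $\nu(\tau)$ for the mass of the ball of radius $e^{-\tau}$ about $\Omega$. Suppose the branch of $\Omega$ has a node at a time at most $\tau$. Then by (C2), all points of $\mathcal C$ in this ball descend from that node.

Let $\xi_j=(s_j-s)/4$, and let the $j$th excursion occupy $[t,t+T]$. For large $t_j$ the node at time $t$ has mass at most
\[
e^{-s_j(t-\tau_j)}\le e^{-(s+3\xi_j)t}.
\]
So the upper local dimension of $\nu$ is at least $s$ everywhere on $\mathcal C$, and $\dim_P\mathcal C\ge s$ by \cite[Proposition 2.3]{Falconer}.

Let $t\le\tau\le t+T$. The excursions that lead to points of the ball have their matrices in a ball of radius $2e^{t-\tau}$. So (v) gives
\begin{equation}\label{eq:excess}
-\log\nu(\tau)-\Delta(s)\tau\ \ge\ 3\xi_jt+(s-\delta_1)(t-\zeta\tau)+m\max\{0,\tau-t-aT\}-O_j(1).
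\end{equation}
Since $0\le s-\delta_1\le m$, the right side is smallest at $\tau=t+aT$. By \eqref{eq:T} and monotonicity,
\[
t+aT=bt+a(t+T)\le\log Q_j-\log\phi(Q_j)+O_j(1),\qquad \log Q_j=bt_j+O_j(1).
\]
As $t_j$ varies, $Q_j$ takes all large real values. By the definition of $\lambda$ there are thus arbitrarily large $t_j$ such that, on every branch,
\begin{equation}\label{eq:order}
\zeta(t+aT)\le(1+\xi_j/m)t .
\end{equation}
(This is trivial if $\lambda=\infty$.) For large such $t_j$ the right side of \eqref{eq:excess} is at least $2\xi_jt-O_j(1)\ge j+mnT_{j+1}$.

There are at least $C_j^{-1}e^{\delta_0T}$ excursions, and $\delta_0T=\delta_1T+m(T-aT)$. Hence for $\tau=t+T$ the bound \eqref{eq:excess} also holds with the mass of the node in place of $\nu(\tau)$. Each move of the next system divides the mass by at least $e^{\Delta(s)T_{j+1}}$, because $s_{j+1}>s\ge\Delta(s)$. It follows that
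\[
\nu(\tau)\le e^{-j}e^{-\Delta(s)\tau}
\]
from the start of the $j$th excursion to the start of the next. The mass distribution principle \cite[Proposition 2.2]{Falconer} gives $\mathcal H^{\Delta(s)}(\mathcal C)=\infty$.
\end{proof}

\subsection{The upper bound}\label{s:upper}
For $0<i<d$ let $\alpha_i(\La)$ be the reciprocal of the least Euclidean covolume of a rank $i$ subgroup of $\La$. Let $\beta_i=m/i$ for $i\le m$ and $\beta_i=n/(d-i)$ for $i>m$. We quote the following result. The time parameter of \cite{KKLM} is our $t/d$.

\begin{theorem}[{\cite[Section 4]{KKLM}}]\label{thm:KKLM}
There is $c_0>0$ with the following property. For every $t\ge d$ there are positive numbers $M,w_0,\dots,w_{d-1}$ such that $f=w_0+\sum_{0<i<d} w_i\alpha_i^{\beta_i}$ satisfies
\[
\int f(g_tu_B\La)\,d\varrho(B)\le c_0te^{-amt}f(\La)\qquad\text{whenever }f(\La)>M.
\]
Here $\varrho$ is the standard Gaussian measure on $\R^{m\times n}$.
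\end{theorem}

Fix $c\in[0,D]$, numbers $r',\eps>0$ with $c^b<r'e^{-\eps}$, and $\gamma>0$. By periodicity we may work in $[0,1)^{m\times n}$. Apply Theorem~\ref{thm:KKLM} with $t=\log R$ for a large integer $R$. The cubes of \emph{generation} $k$ are the $R$-adic cubes of side $R^{-k}$. For such a cube $I$, with lowest corner $A_I$, put $\La_I=\La_{A_I}(k\log R)$. If $\Omega\in I$, then $\La_\Omega(k\log R)=u_B\La_I$ with $B$ in the unit cube. Such a $u_B$ changes $f$ by a factor bounded independently of $R$.

Call $I$ \emph{low} if $f(\La_I)\le M$, and increase $M$ so that the unit cube is low. Since $f\gg\ell^{-m}\gg1$, the lattices of the low cubes lie in a compact set. Suppose $I$ is not low. Restrict the integral in Theorem~\ref{thm:KKLM} to the unit cube and split it into $R^{mn}$ parts. This bounds the sum of $f(\La_J)$ over the children $J$ of $I$ by $O(R^{\delta_0}\log R)f(\La_I)$, with a constant independent of $R$. Fix $R$ so that this factor is at most $R^{\delta_0+\gamma}$. The function $f$ is bounded on the children of low cubes. So by induction, for every low cube $I$,
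\begin{equation}\label{eq:cusp}
\sum_Jf(\La_J)\ll R^{(\delta_0+\gamma)k},
\end{equation}
where $J$ runs over the cubes $k$ generations below $I$ with no low cube strictly between $I$ and $J$.

Let $\mathcal A_{k_0}$ be the set of $\Omega$ in the unit cube with $\La_\Omega(t)\in G_{\eps/2}Y_{r'e^{-\eps}}$ for all $t\ge k_0\log R$. Let $\mathcal S_{k_0}$ be the set of those that lie in no low cube of generation at least $k_0$. Every singular matrix in the unit cube lies in some $\mathcal S_{k_0}$. Hence by Lemma~\ref{lem:shadow},
\begin{equation}\label{eq:cover}
\bigl(Di(c)\setminus Bad\bigr)\cap[0,1)^{m\times n}\subseteq\bigcup_{k_0}(\mathcal A_{k_0}\cup\mathcal S_{k_0}).
\end{equation}

\begin{lemma}\label{lem:count}
For every compact $K_0\subseteq X$ there are a compact $K$ and a constant $C$, independent of $k_0$, with the following property. Let $I$ have generation $k\ge k_0$ and $\La_I\in K_0$. Then at most $CN_{j\log R}(r',\eps,K)$ of the cubes $J$ lying $j$ generations below $I$ meet $\mathcal A_{k_0}$ and have $\La_J\in K_0$.
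\end{lemma}

\begin{proof}
For each such $J$ choose $\Omega_J\in J\cap\mathcal A_{k_0}$, and put $B_J=R^k(\Omega_J-A_I)$. Let $p\in P_{\eps/4}$ and $\|B-B_J\|\le\eps R^{-j}/4$. For $0\le t\le j\log R$ we have
\[
g_tpu_B\La_I\in G_{\eps/2}\La_{\Omega_J}(k\log R+t)\subseteq G_\eps Y_{r'e^{-\eps}}.
\]
Hence $pu_B\La_I\in E_{j\log R}$, for the parameters $r',\eps$ and a suitable $K$. The balls about the $B_J$ have measure $\gg R^{-mnj}$ and bounded overlap. The map $(p,B)\mapsto pu_B\La_I$ has bounded multiplicity, as $\La_I\in K_0$. Comparing measures gives the claim.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\dim_P Sing\le\delta_0$ and
\[
\dim_P(Di(c)\setminus Bad)\le h(c^b),\qquad \dim_H(Di(c)\cap W(\phi))\le\Delta(h(c^b)).
\]
\end{proposition}

\begin{proof}
Let $\mathcal A$ be one of the sets $\mathcal A_{k_0}$, $\mathcal S_{k_0}$. Put $h'=h(r',\eps)\ge\delta_0$ in the first case and $h'=\delta_0$ in the second. Then $\mathcal A$ meets $\ll R^{(h'+\gamma)i}$ low cubes of generation $i$. In the second case this is trivial. In the first it follows from Lemma~\ref{lem:count}, applied to the finitely many cubes of generation $k_0$ and a large $K_0$.

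Sort the cubes $J$ of generation $k$ that meet $\mathcal A$ by the generation $i\le k$ of the smallest low cube containing them. By \eqref{eq:cusp}, those with a given $i$ satisfy
\begin{equation}\label{eq:weighted}
\sum_Jf(\La_J)\ll R^{h'i+\delta_0(k-i)+\gamma k}.
\end{equation}
Since $f\gg1$, the upper box dimension of $\mathcal A$ is at most $h'+\gamma$. Now use \eqref{eq:cover}, and let $\gamma,\eps\to0$ and $r'\to c^b$. This proves the two bounds on packing dimension. As $W(\phi)\cap Bad=\emptyset$, it also proves the last claim when $\lambda=n/m$.

Otherwise take $n/m<\lambda'<\lambda$ and put $\zeta'=1/(b(1+\lambda'))$. Every $\Omega\in W(\phi)$ has solutions of $|\Omega\qq+\pp|\le|\qq|^{-\lambda'}$ with $|\qq|$ arbitrarily large. At $t=(1+\lambda')\log|\qq|$ they give $\ell(\La_\Omega(t))\le e^{-b(1-\zeta')t}$. So for infinitely many $k$, the cube $J$ of generation $k$ containing $\Omega$ satisfies
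\[
\ell(\La_J)\ll R^{-b(1-\zeta')k}.
\]
For such a cube $f(\La_J)\gg R^{mb(1-\zeta')k}$. Also $\ell(\La_J)\gg R^{-b(k-i)}$, so $i\le\zeta'k+O(1)$. By \eqref{eq:weighted}, the number of these cubes that meet $\mathcal A$ is
\[
\ll kR^{(\zeta'h'+(1-\zeta')(\delta_0-mb)+\gamma)k}=kR^{(\delta_1+\zeta'(h'-\delta_1)+\gamma)k}.
\]
The Hausdorff--Cantelli lemma gives $\dim_H(\mathcal A\cap W(\phi))\le\delta_1+\zeta'(h'-\delta_1)+\gamma$. Pass to the limit as before, and let $\lambda'\to\lambda$.
\end{proof}

\subsection{Conclusion}\label{s:conclusion}
Let $r=c^b$. Choose $r_j'>r$ with $r'_j\to r$, and $\eps_j\le10^{-3}$ decreasing to $0$. By Lemma~\ref{lem:levels} there are $\La_j\in Y_{r_j'}$ with $\ell(\La_j)\to r$. Suppose that
\begin{equation}\label{eq:s}
\delta_1\le s<h(r_j',\eps_j)\qquad\text{for all }j.
\end{equation}
Then \eqref{eq:systems} provides systems based at the $\La_j$ to which Proposition~\ref{prop:cantor} applies with $\theta=0$. By \eqref{eq:squeeze}, the resulting set $\mathcal C$ lies in $FS(c)\cap Exact(\phi)$.

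Every $s\in[\delta_1,h(r))$ satisfies \eqref{eq:s}, and this interval is non-empty by Lemma~\ref{lem:base}. Let $s\to h(r)$ and compare with Proposition~\ref{prop:upper}. We find that both sets in Theorem~\ref{thm:main}, with or without the extra restrictions, have Hausdorff dimension $\Delta(h(r))$ and packing dimension $h(r)$.

The function $\phi_0(t)=t^{-n/m}/\log(2+t)$ is admissible and has $\zeta=1$. Hence
\begin{equation}\label{eq:deltah}
h(r)\le\dim_HFS(c)\le\delta(c)\le\dim_P(Di(c)\setminus Bad)\le h(r).
\end{equation}
So $\delta(c)=h(c^b)$. This proves Theorem~\ref{thm:main}, apart from the claim on Hausdorff measure.

\section{Proofs of Theorem~\ref{thm:delta} and the remaining claims}\label{s:second}

By \eqref{eq:deltah}, both dimensions of $FS(c)$ equal $\delta(c)$. Right-continuity follows from \eqref{eq:h}. Lemma~\ref{lem:base} and Proposition~\ref{prop:upper} give $\delta(0)=\delta_0$. If $r>\bar r$, then $G_\eps Y_r=G_\eps Y=X$, and so
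\begin{equation}\label{eq:free}
N_T(r,\eps,K)\ge e^{mnT}/2\qquad\text{whenever } r>\bar r,\ \mu(K)\ge3/4.
\end{equation}
Thus $\delta(D)=mn$.

\subsection{Strict monotonicity}

\begin{lemma}\label{lem:critical}
If $c^b<r'e^{-\eps}$, then $\limsup_{T\to\infty}e^{-\delta(c)T}N_T(r',\eps,K)>0$ for some compact $K$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(c)$. If $\delta=\delta_0$, use Lemma~\ref{lem:base}. Otherwise adopt the setting of Section~\ref{s:upper} with $\delta_0+\gamma<\delta$. Take $K$ from Lemma~\ref{lem:count}, for a set $K_0$ containing the lattices of all low cubes. Suppose that $R^{-\delta j}N_{j\log R}\to0$.

Let $\mathcal A'$ be the set of points of $\mathcal A_{k_0}$ that lie in infinitely many low cubes. Let $I$ be a low cube of generation at least $k_0$, and let $k_1\ge1$. Cover each point of $I\cap\mathcal A'$ by the largest low cube that contains it and lies $k\ge k_1$ generations below $I$. The preceding low cube lies $j<k_1$ generations below $I$. By Lemma~\ref{lem:count} and \eqref{eq:cusp}, the sum of $R^{-sk}$ over this cover is at most
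\[
\Sigma(s)=C'\sum_{0\le j<k_1}N_{j\log R}\sum_{k\ge k_1}R^{(\delta_0+\gamma)(k-j)-sk},
\]
with $C'$ independent of $I$, $k_0$ and $k_1$. Now
\[
\Sigma(\delta)\ll\sum_{0\le j<k_1}R^{-\delta j}N_{j\log R}\,R^{-(\delta-\delta_0-\gamma)(k_1-j)}\longrightarrow0\qquad(k_1\to\infty).
\]
Fix $k_1$ with $\Sigma(\delta)<1$. By continuity $\Sigma(s)<1$ for some $s\in(\delta_0+\gamma,\delta)$. Iterating the cover gives $\mathcal H^s(\mathcal A')=0$ for every $k_0$. All other points in \eqref{eq:cover} lie in one of the sets $\mathcal S_{k_0}$, which have dimension at most $\delta_0+\gamma$. So $\delta\le s$, a contradiction.
\end{proof}

Let $0\le c<c'\le D$ and $\delta=\delta(c)$. Choose $r'$ and $\eps\le10^{-3}$ with $c^b<r'e^{-\eps}$ and $r'e^{800\eps}<(c')^b$. Put $r^\sharp=r'e^{400\eps}$. By Lemma~\ref{lem:levels} there are $\La^*\in Y_{r'}$ and $\La^\sharp\in Y$ with $\ell(\La^\sharp)=\hat\ell(\La^\sharp)=r^\sharp$. Visits near $\La^\sharp$ will serve as markers.

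A \emph{block of type $T$} is a chain of three moves starting in $V=G_\eps\La^*$. The first is any of the moves of duration $T+2L$ given by Lemma~\ref{lem:loop} for $r'$, $\eps$ and the set $K$ of Lemma~\ref{lem:critical}. It is followed by one chosen excursion to $G_\eps\La^\sharp$ and one chosen excursion back to $V$. For these two we apply Proposition~\ref{prop:exc} with $\theta=\eps$, $r=r^\sharp e^\eps$ and a fixed large duration $L'$.

By Lemma~\ref{lem:critical} there are $\kappa>0$ and types $T_1<T_2<\cdots$, with $\eps e^{T_1}\ge4$ and $T_{i+1}-T_i\ge L'$, such that at least $\kappa e^{\delta S_i}$ blocks of type $T_i$ start from each lattice in $V$. Here $S_i=T_i+2L+2L'$ is their duration. Starting from $\La\in V$, compose one block of each of the types $T_1,\dots,T_k$, in every order and in all possible ways. This gives at least $k!\,\kappa^ke^{\delta S}$ composites of duration $S=S_1+\dots+S_k$, all ending in $V$. By (C1) they have size at most $120\eps$ and level at most $r^\sharp e^{125\eps}$.

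We claim that they form a separated family. For two composites with the same order of types this is (C2). Let $B$ and $B'$ come from different orders. At the first position where the orders differ, let their types be $T$ and $T'$, say with $T<T'$. Let $t$ be the time at which that block of the first chain reaches $G_\eps\La^\sharp$. At this time the second chain is still in the first move of its block. By (C1),
\[
\ell(g_tu_B\La)\ge r^\sharp e^{-121\eps}=r'e^{279\eps},\qquad \ell(g_tu_{B'}\La)\le r'e^{220\eps}.
\]
Hence $e^t\|B-B'\|>\eps$. In the first chain the block of type $T'$ is still to come, so $S-t\ge T_1$. Therefore $\|B-B'\|\ge4e^{-S}$, as claimed.

Fix $k$ with $k!\,\kappa^k>1$. We have built an $(s',r^\sharp e^{365\eps},40\eps)$-system with $s'>\delta$. Apply Proposition~\ref{prop:cantor} with this system for every $j$, with $\phi=\phi_0$ and with $s\in(\delta,s')$. It gives a subset of $Di(c')\setminus Bad$ of Hausdorff dimension at least $s$. Hence $\delta(c')>\delta(c)$.

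\subsection{The limit at $D$}
Let $s<mn$. By Proposition~\ref{prop:cantor}, used as in the last paragraph, it suffices to construct an $(s,r,\theta)$-system with some $r<\bar r$.

Take $\La^*\in Y_{\bar r/4}$, and $t_1$ with $e^{at_1}\ell(\La^*)>2\bar r$. Choose $\eps\le10^{-3}$ so small that $\ell(g_tg\La^*)<\bar r$ for all $g\in G_{400\eps}$ and $0\le t\le t_1$. Put $V=G_\eps\La^*$ and $\theta=40\eps$. Let $T$ be large and $\La\in\overline V$. By \eqref{eq:free} and Lemma~\ref{lem:loop} with $r=2\bar r$, there is a separated family of $\gg e^{mnT}$ moves $(B_1,T)$ from $\La$, of size at most $60\eps$, that end in $V$. Fix one of them, and let
\[
Z=\{B:\ \|B\|\le300\eps,\ \text{the move }(B_1+e^{-T}B,T)\text{ has level }\bar r\}.
\]

We show that $Z$ is $O(T)$-thin, uniformly in $\La$ and $B_1$. Let $B\in Z$, and let $\ell=\bar r$ at time $t$ on the corresponding orbit. Then $t>t_1$. Flowing in either direction cannot increase $\ell$. So some shortest vector has first component of norm $\bar r$, and some shortest vector has second component of norm $\bar r$. Let them come from $(x,y)\in\La$ and $(x',y')\in\La$. Then
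\begin{equation}\label{eq:peak}
|x+(B_1+e^{-T}B)y|^b\,|y'|^a=\bar r .
\end{equation}
Here $y\ne0$, since the horizontal vectors of $\La$ are longer than $\bar r$ after time $t_1$. So, for a given pair of vectors, \eqref{eq:peak} places $B$ on the boundary of a convex set. Let $k=\lfloor t\rfloor$. The lattice at time $t$ differs from $g_ku_{B_1}\La$ by an element of a fixed compact subset of $G$. Hence $\ell(g_ku_{B_1}\La)\gg1$, and the two vectors have norm $\ll1$ in this lattice. This leaves $O(1)$ pairs for each $k\le T$, which proves thinness.

We may therefore follow $(B_1,T)$ by a single excursion $(B_2,\sqrt T)$ back to $V$, of size at most $3\eps$ and level at most $e^{4\eps}\bar r/4$, that satisfies (iv) for $Z$. If $\|B^+\|\le6\theta$, then $B_2+e^{-\sqrt T}B^+$ has norm at most $300\eps$ and lies outside $Z$. So all the perturbations of the composite that occur in \eqref{eq:robust} have level below $\bar r$. Fix $T$ so large that the number of composites is at least $e^{s(T+\sqrt T)}$.

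The set $V$ is open and $B^+$ ranges over a compact set. Hence the finite family found for $\La$ also works on a neighbourhood of $\La$, with a uniform level below $\bar r$. Finitely many such neighbourhoods cover $\overline V$. We obtain an $(s,r,\theta)$-system with some $r\in(\bar r/2,\bar r)$. This completes the proof of Theorem~\ref{thm:delta}.

\subsection{Hausdorff measure and Corollary~\ref{cor:ends}}
Let $c<D$, and return to Section~\ref{s:conclusion}. For each $j$ pick $c_j\in(c,D]$ with $c_j^b<r_j'$. Then $h(r_j',\eps_j)\ge\delta(c_j)>\delta(c)$. So \eqref{eq:s} holds for $s=\delta(c)$ itself, and Proposition~\ref{prop:cantor} gives infinite measure in dimension $\Delta(\delta(c))$. This completes the proof of Theorem~\ref{thm:main}.

For Corollary~\ref{cor:ends}, take $c\to D^-$ and $c=0$ in \eqref{eq:main} and use Theorem~\ref{thm:delta}. The upper bound in the first formula is the case $c=D$. The last assertion is the case $\phi=\phi_0$.

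\section{Proofs of Proposition~\ref{prop:exc} and Lemma~\ref{lem:base}}\label{s:exc}

Let $H\subseteq G$ be the stabiliser of the first basis vector $e_1$. Its elements are
\[
k=\begin{pmatrix}1&w\\0&\bar k\end{pmatrix},\qquad w\in\R^{d-1}\text{ a row},\quad\bar k\in\SL_{d-1}(\R).
\]
Write $\iota(w)$ for the element with $\bar k=I$. The space $X_H=H/(H\cap\SL_d(\Z))$ carries an invariant probability measure $\mu_H$. It is a torus bundle over $\SL_{d-1}(\R)/\SL_{d-1}(\Z)$, and its fibres are the orbits of $\iota(\R^{d-1})$. The following mixing property is standard; we include the Mautner argument for completeness.

\begin{lemma}\label{lem:mix}
If $k_j\in H$ and $\bar k_j$ leaves every compact set, then $\mu_H(O\cap k_j^{-1}O')\to\mu_H(O)\mu_H(O')$ for all Borel sets $O,O'\subseteq X_H$.
\end{lemma}

\begin{proof}
We show that $k_jF\to0$ weakly for every $F\in L^2(X_H)$ of mean zero. The functions that are constant on fibres form an invariant subspace. There the claim is the Howe--Moore theorem \cite{HM}, since $d-1\ge2$.

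Let $F$ be orthogonal to this subspace, and suppose $k_jF\to F_\infty$ weakly along a subsequence. Choose unit rows $w_j$ with $w_j\bar k_j\to0$. We may assume that $w_j\to w$. For real $\sigma$ we have $k_j^{-1}\iota(\sigma w_j)k_j=\iota(\sigma w_j\bar k_j)\to I$. Hence $\iota(\sigma w_j)k_jF-k_jF\to0$ in $L^2$, and $F_\infty$ is invariant under $\iota(\R w)$. This group acts ergodically on the fibre through $k\Z^d$ whenever the entries of $w\bar k$ are linearly independent over $\Q$, and so on almost every fibre. Thus $F_\infty$ is constant on fibres. It is also orthogonal to such functions, so it vanishes.
\end{proof}

The group $G$ acts transitively on the pairs $(\La,v)$ consisting of a lattice and a primitive vector in it. They form the space $\widetilde X=G/(H\cap\SL_d(\Z))$, in which $X_H$ is the set of pairs with $v=e_1$.

\begin{lemma}\label{lem:core}
Let $\La_0$ have a primitive vertical vector $v_0$, and let $\ell(g_t\La_0)<r$ for $t\ge0$. Let $v'$ be a primitive horizontal vector of $\La'\in Y_r$. For every neighbourhood $U$ of $I$ in $G$ there is $\kappa>0$ such that, for all large $T$, the elements $g\in U$ with the following properties have Haar measure at least $\kappa e^{-amT}$:
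\begin{itemize}
\item[(a)] $g_Tg(\La_0,v_0)\in U(\La',v')$;
\item[(b)] $\ell(g_tg\La_0)<r$ for $0\le t\le T$;
\item[(c)] $\|g_tgw\|\ge\kappa$ for $0\le t\le T$ and $w\in\La_0\setminus\Z v_0$.
\end{itemize}
\end{lemma}

\begin{proof}
We may shrink $U$. If $U\subseteq G_{1/2}$, then (a) implies
\begin{equation}\label{eq:short}
\|g_tgv_0\|\le2\max\{e^{-bt}\|v_0\|,\,e^{-a(T-t)}\|v'\|\}\qquad(0\le t\le T).
\end{equation}
For a suitable constant $t_1$ this is less than $r$ on $[t_1,T-t_1]$. Shrink $U$ so that $\ell(g_tg\La_0)<r$ and $\ell(g_{-t}g\La')<r$ for $g\in U$ and $0\le t\le t_1$. Then (a) implies (b).

Take small disjoint compact neighbourhoods $Q$ of $v_0$ and $Q'$ of $v'$, and a continuous map $\sigma:Q\cup Q'\to G$ with $\sigma(v)e_1=v$. In the coordinates $(v,\xi)\mapsto\sigma(v)\xi$, $\xi\in X_H$, the invariant measure on $\widetilde X$ is $dv\,d\mu_H(\xi)$. After shrinking $Q$ and $Q'$, there are non-empty open sets $O,O'\subseteq X_H$ with
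\[
\sigma(Q)O\subseteq U(\La_0,v_0),\qquad\sigma(Q')O'\subseteq U(\La',v').
\]
For large $T$ the set $Q_T=Q\cap g_{-T}Q'$ contains all $(e^{-aT}x,y)$ with $(x,0)$ near $v'$ and $(0,y)$ near $v_0$. So it has measure $\gg e^{-amT}$.

For $v\in Q_T$ put $k=\sigma(g_Tv)^{-1}g_T\sigma(v)\in H$. Up to uniformly bounded changes of coordinates, $\bar k$ is the map $\R^d/\R v\to\R^d/\R g_Tv$ induced by $g_T$. Use the Euclidean quotient norms. If $m\ge2$, there is a horizontal vector orthogonal to $g_Tv$, and this map multiplies the norm of its class by at least $e^{aT}$. If $n\ge2$, there is a vertical vector orthogonal to $v$, and the map multiplies the norm of its class by at most $e^{-bT}$. So $\bar k$ leaves every compact set as $T\to\infty$, uniformly in $v$. By Lemma~\ref{lem:mix}, for large $T$ and all $v\in Q_T$,
\[
\mu_H(O\cap k^{-1}O')\ge\tfrac12\mu_H(O)\mu_H(O').
\]
For $\xi\in O\cap k^{-1}O'$ we have $\sigma(v)\xi=g(\La_0,v_0)$ with some $g\in U$ satisfying (a).

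It remains to secure (c). Fix $v\in Q_T$ and an integer $t\in[0,T]$, and let $\xi$ be $\mu_H$-random. The orthogonal projection of the lattice of $g_t\sigma(v)\xi$ along $g_tv$ is a Haar-random lattice of rank $d-1\ge2$, with covolume comparable to $\|g_tv\|^{-1}$. By Siegel's mean value theorem \cite{Siegel}, the expected number of its non-zero points in a set is the volume of the set divided by the covolume. So the probability that some lattice vector outside $\Z g_tv$ has norm at most $e\kappa$ is $\ll\kappa^{d-1}\|g_tv\|$. The vector $g_tv$ obeys the bound \eqref{eq:short}, so the sum of these probabilities over $t$ is $\ll\kappa^{d-1}$, uniformly in $T$ and $v$. For small $\kappa$ it is below $\frac14\mu_H(O)\mu_H(O')$. The remaining $\xi$ satisfy (c) for all real $t\in[0,T]$.

Integrating over $Q_T$ gives a set of good pairs of measure $\gg e^{-amT}$ in $U(\La_0,v_0)$. Its preimage in $U$ has Haar measure $\gg e^{-amT}$ as well.
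\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
By Lemma~\ref{lem:levels} we can take $\La_0=\La'\in Y_r$. Choose $U\subseteq G_\eps$ on which $g\mapsto g\La_0$ is injective, and let $K=\overline U\La_0$. Lemma~\ref{lem:core} gives $\mu(E_T)\gg e^{-amT}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exc}]
Put $\eta=\eps/10$. By Lemma~\ref{lem:slice}, for each $\La\in K\cap G_\theta Y_r$ there is $B_0$ with $\|B_0\|\le2\theta$ and $u_{B_0}\La\in P_{3\theta}Y_r$. The lattices $u_{B_0}\La$ have vertical vectors, satisfy $\ell<re^{3\theta}$ along their forward orbits, and form a relatively compact set. Cover this set by finitely many sets $G_\eta\La_0$, with $\La_0$ belonging to it. Apply Lemma~\ref{lem:core} to each $\La_0$, with $U=G_\eta$ and with $re^{3\theta}$ in place of $r$. All constants below depend only on these finitely many data.

Write $u_{B_0}\La=k_0\La_0$ with $k_0\in G_\eta$, and let $v=(x,y)=u_{-B_0}k_0v_0$. Then $\|v_0\|/2\le|y|\le2\|v_0\|$. Let $E\subseteq G_\eta$ be the set given by Lemma~\ref{lem:core}. Apply Lemma~\ref{lem:slice} to $Ek_0^{-1}\subseteq G_{2\eta}$. We obtain a set of matrices $B$, of measure $\gg e^{-amT}$, such that
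\[
\|B-B_0\|\le4\eta,\qquad u_B(\La,v)\in P_{6\eta}E(\La_0,v_0).
\]
For these $B$, properties (a)--(c) give (i) and (iii), and also $g_Tu_Bv\in G_{7\eta}v'$. For large $T$ the norm of $g_Tu_Bv$ is that of its first component, which gives (ii).

By (ii), all these $B$ lie in the unit ball and within $O(e^{-aT})$ of the affine subspace $\{B:x+By=0\}$, which has dimension $\delta_1$. This region is covered by $O(e^{\delta_1aT})$ balls of radius $e^{-aT}$. If $Z$ is $N$-thin, the points of the region within $e^{-T}$ of $Z$ therefore have measure
\[
\ll e^{\delta_1aT}\cdot Ne^{-T}e^{-(mn-1)aT}=Ne^{-bT}e^{-amT}.
\]
If $N\le C^{-1}e^{bT}$ with $C$ large, discarding them leaves measure $\gg e^{-amT}$ and ensures (iv). What is left contains a separated family with $\gg e^{\delta_0T}$ members.

Finally, a ball of radius $3e^{-t}$ meets the $O(e^{-aT})$-neighbourhood of the affine subspace in measure $\ll\exp(-\delta_1t-m\max\{t,aT\})$. The balls of radius $e^{-T}$ about the members of the family are disjoint. So a ball of radius $2e^{-t}$ contains
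\[
\ll\exp\bigl(\delta_0T-\delta_1t-m\max\{0,t-aT\}\bigr)
\]
members. This is (v).
\end{proof}

\end{document}
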